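# Short proofs of the plethystic formula and of rational singularities for quiver moment maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the two central theorems of Vernet's thesis *Counting representations of quivers with multiplicities*. The plethystic formula is obtained from rank–nullity and the Krull–Schmidt theorem, without homological algebra, stacks or descent. The theorem that moment map fibres of totally negative quivers have rational singularities is obtained from Mustață's jet criterion and one elementary inequality for commutators of matrices. This second proof uses no étale slices, no induction and no p‑adic integration.

## 1. Statements and earlier work

The thesis [V] has two principal theorems. Its Theorem 1 is the plethystic formula. Its Theorem 5, called the main result in [V, §3.3], concerns rational singularities. We prove both in full, as Theorems A and B.

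Throughout, $Q=(Q_0,Q_1)$ is a finite quiver, with loops and parallel arrows allowed. A family $\xi=(\xi_i)$ of endomorphisms at the vertices acts on a family $x=(x_a)$ of maps along the arrows by
$$(\xi\cdot x)_a=\xi_jx_a-x_a\xi_i\qquad(a:i\to j).$$

Any bilinear action $\mathfrak g\times V\to V$ of finite-dimensional vector spaces has a *moment map* $\mu:V\times V^*\to\mathfrak g^*$, given by $\mu(x,y)(\xi)=y(\xi\cdot x)$. Put $\mathfrak g_x=\{\xi:\xi\cdot x=0\}$. For fixed $x$, the solutions $y$ of $\mu(x,y)=0$ form the annihilator of $\mathfrak g\cdot x$. Hence
$$\dim\{y:\mu(x,y)=0\}=\dim V-\dim\mathfrak g+\dim\mathfrak g_x. \tag{1}$$

### The plethystic formula

Fix multiplicities $n_i\ge1$ for $i\in Q_0$, and put $n_{ij}=\gcd(n_i,n_j)$. For a field $K$ write $K_n=K[t]/(t^n)$, and embed $K_{n_{ij}}$ in $K_{n_i}$ by $t\mapsto t^{n_i/n_{ij}}$.

A *locally free representation* of rank $r\in\mathbb N^{Q_0}$ consists of free $K_{n_i}$-modules $M_i$ of rank $r_i$ and a $K_{n_{ij}}$-linear map $M_i\to M_j$ for each arrow $i\to j$. Morphisms are families of $K_{n_i}$-linear maps commuting with the arrows. Put
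$$V_r=\prod_{a:i\to j}\operatorname{Hom}_{K_{n_{ij}}}(K_{n_i}^{r_i},K_{n_j}^{r_j}),\qquad \mathfrak g_r=\prod_i\operatorname{Mat}_{r_i}(K_{n_i}),\qquad G_r=\mathfrak g_r^\times .$$
Let $\mu_r$ be the moment map. The Euler form satisfies $\langle r,r\rangle=\dim\mathfrak g_r-\dim V_r$. Let $A_r(q)$ be the number of isomorphism classes of absolutely indecomposable locally free representations of rank $r$ over $\mathbb F_q$.

**Theorem A.** *For every quiver, all multiplicities and every prime power $q$, the following holds in $\mathbb Q[[z_i:i\in Q_0]]$:*
$$\sum_r q^{\langle r,r\rangle}\frac{|\mu_r^{-1}(0)(\mathbb F_q)|}{|G_r(\mathbb F_q)|}\,z^r=\exp\Bigg(\sum_{m\ge1}\frac1m\sum_{r\ne0}\frac{A_r(q^m)}{1-q^{-m}}\,z^{mr}\Bigg).$$

The right side is by definition the plethystic exponential of $\sum_{r\neq0} A_rz^r/(1-q^{-1})$. The statement in the ring of volumes [V, Theorem 1] is this identity for $q,q^2,q^3,\dots$ simultaneously.

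### Rational singularities

Let $k$ be algebraically closed and let $\mathbf d=(d_i)$ be a dimension vector. Let $X$ be the scheme of matrices $x_a\in\operatorname{Mat}_{d_j\times d_i}(k)$ and $y_a\in\operatorname{Mat}_{d_i\times d_j}(k)$, for $a:i\to j$, satisfying
$$\sum_{a\text{ ending at }i}x_ay_a-\sum_{a\text{ starting at }i}y_ax_a=0\qquad(i\in Q_0). \tag{2}$$
A *bridge* is an arrow whose removal disconnects $Q$.

**Theorem B.** *Suppose that $Q$ is connected, that all $d_i\ge1$, and that*

1. *every vertex with $d_i\ge2$ carries at least two loops;*
2. *no bridge joins two vertices of dimension $1$.*

*Then $X$ and all its jet schemes are reduced, irreducible complete intersections. If $\operatorname{char}k=0$, then $X$ has rational singularities.*

Theorem 5 of [V] asserts rational singularities in characteristic zero under *property (P)*. This property requires two loops at every vertex and an arrow between any two vertices. It excludes the case where the support of $\mathbf d$ consists of two vertices of dimension $1$ joined by a single arrow.

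To deduce that theorem, restrict to the support of $\mathbf d$. A quiver in which any two vertices are adjacent has a bridge only if it has exactly two vertices, joined by a single arrow. So (P) implies the hypotheses of Theorem B.

### Earlier proofs, and what is new

**Theorem A.** The case $n_i=1$ is due to Mozgovoy [Mo1], building on Hua [H]. The general case is due to Vernet [V]; see [V2] for equal multiplicities. His proof rests on three inputs:

- the projective resolutions of Geiss, Leclerc and Schröer [GLS], which identify the fibres in (1) with duals of Ext groups;
- a verification, using Artin stacks and Lang's theorem, that the representations form a linear stack;
- Mozgovoy's volume formula for linear stacks [Mo2, Theorem 4.6], which is built on descent of objects and minimal fields of definition.

Our proof needs none of them. Equation (1) replaces the first. We never descend a representation: we only use that it is a direct summand of the scalar extension of its own restriction of scalars. The Krull–Schmidt product, Euler's identity and the base change of $\operatorname{End}/\operatorname{rad}$ are classical ingredients of such counts (compare [H, Mo2]), and we keep them. The gain here is the removal of machinery.

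**Theorem B.** Budur [B] treated one vertex with at least two loops. Vernet [V1, V] proved the result under (P) and repaired a gap in Budur's estimate. That proof uses Luna slices, induction over semisimple types, and Crawley-Boevey's results on simple modules and dimensions of strata. It treats $\mathbf d=(1,\dots,1)$ separately, using Wyss's p‑adic computation and the arithmetic criterion of Aizenbud, Avni and Glazer.

Herbig, Schwarz and Seaton [HSS] give a criterion for general reductive groups, using symplectic slices and linear subspaces of null cones. The degeneration method of Aizenbud and Avni [AA] and its later refinements require more than two loops; see the account in [HSS, §1].

Our proof takes a different route. Its new ingredient is Lemma 2, a strict inequality for commutators, proved by averaging $d$ elementary bounds. A direct dimension count then treats all dimension vectors and all jets together. The weaker hypotheses, and the statement in positive characteristic, need no extra work. Beyond textbook facts, we quote only the general criterion that [B, V, HSS] also use.

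**Mustață's theorem** [Mu, Theorem 0.1]. *A reduced, irreducible, locally complete intersection variety over an algebraically closed field of characteristic zero has rational singularities if and only if all its jet schemes are irreducible.*

Three ideas are borrowed, and each is proved below in the form we need. Bounding a rank locus by its tangent space is the method of Cohen and Moshkovitz [CM]. Bounding codimensions of commutators through leading terms is in the spirit of Abért, Nikolov and Szegedy [ANS], although we need a sharper constant. The final step is the usual modularity argument for moment maps (see [HSS, §2.2]), applied directly to jets.

## 2. Proof of Theorem A

Let $k=\mathbb F_q$. In this section all representations are locally free. This property passes to direct summands, since finitely generated projective modules over a local ring are free.

Write $E(M)=\operatorname{End}(M)/\operatorname{rad}\operatorname{End}(M)$. We use the Krull–Schmidt theorem for finite-dimensional modules in its standard form. There is a unique expression $M\cong\bigoplus_I I^{a_I}$, over isomorphism classes of indecomposables, and
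$$E(M)\cong\prod_I\operatorname{Mat}_{a_I}(E(I)), \tag{3}$$
where each $E(I)$ is a division algebra. Over $k$, Wedderburn's theorem gives $E(I)\cong\mathbb F_{q^{e_I}}$ for some $e_I\geq1$.

**Lemma 1.** *For every $m\ge1$,*
$$\sum_{r\neq0} A_r(q^m)\,z^{mr}=\sum_{I:\ e_I\mid m}e_I\,z^{(m/e_I)\operatorname{rk}I},$$
*where $I$ runs over the isomorphism classes of indecomposables over $k$.*

*Proof.* Let $K/k$ be algebraic and write $M_K=M\otimes_kK$. Suppose $E(M)$ is a product of fields. Then so is $E(M)\otimes_kK$, because $k$ is perfect. This algebra is the quotient of $\operatorname{End}(M_K)=\operatorname{End}(M)\otimes_kK$ by a nilpotent ideal, so it equals $E(M_K)$. By (3) we conclude:

> (∗) $M_K$ is a direct sum of pairwise non-isomorphic indecomposables $N$, and the $E(N)$ are the field factors of $E(M)\otimes_kK$.

Taking $K=\bar k$ shows that a representation $N$ over a finite field is absolutely indecomposable exactly when $E(N)$ is that field.

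Now let $K=\mathbb F_{q^m}$. Every indecomposable $N$ over $K$ is a summand of $I_K$ for exactly one $I$. For existence, restrict scalars to $k$. The result $N|_k$ is locally free, and $N$ is a summand of $(N|_k)_K=N\otimes_K(K\otimes_kK)$, because multiplication $K\otimes_kK\to K$ is the projection onto a direct factor. For uniqueness, apply (∗) to $I\oplus I'$ with $I\not\cong I'$.

It remains to list the absolutely indecomposable summands of $I_K$. Put $e=e_I$. If $e\nmid m$, no factor of $\mathbb F_{q^e}\otimes_kK$ equals $K$, so there are none. If $e\mid m$, this algebra is $K^e$, so $I_K$ is a sum of $e$ distinct absolutely indecomposable representations.

The group $\operatorname{Gal}(K/k)$ acts semilinearly on $I_K$ and carries summands to summands of the same rank. It permutes the $e$ factors of $E(I_K)$ transitively, because the ring of invariants $E(I)$ is a field. So each of the $e$ summands has rank $\operatorname{rk}(I)/e$. ∎

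*Proof of Theorem A.* Call the left side $F$. If $x\in V_r$ represents $M$, then $(\mathfrak g_r)_x=\operatorname{End}M$. By (1), there are $q^{-\langle r,r\rangle}|\operatorname{End}M|$ solutions $y$ above $x$. There are $|G_r|/|\operatorname{Aut}M|$ points $x$ representing $M$. Hence
$$F=\sum_{[M]}\frac{|\operatorname{End}M|}{|\operatorname{Aut}M|}\,z^{\operatorname{rk}M}.$$

An endomorphism is invertible exactly when its image in $E(M)$ is. So (3) and the order of the general linear group give
$$F=\prod_I f(q^{-e_I},z^{\operatorname{rk}I}),\qquad f(u,w)=\sum_{a\ge0}\frac{w^a}{(1-u)\cdots(1-u^a)}.$$
The product makes sense because there are finitely many $I$ of each rank.

Comparing coefficients gives $(1-w)f(u,w)=f(u,uw)$. Taking logarithms yields Euler's identity $\log f(u,w)=\sum_{j\ge1}\frac{w^j}{j(1-u^j)}$. Substituting $m=je_I$, we obtain
$$\log F=\sum_{m\ge1}\frac1{m(1-q^{-m})}\sum_{I:\ e_I\mid m}e_I\,z^{(m/e_I)\operatorname{rk}I}.$$
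Lemma 1 finishes the proof. ∎

## 3. Proof of Theorem B

Now $k$ is algebraically closed, of any characteristic. Fix $n\ge1$ and put $R=k[t]/(t^n)$. **All dimensions, codimensions and ranks are taken over $k$.** Thus $t^aR$ has codimension $\min(a,n)$ in $R$. We set $\dim\emptyset=-\infty$.

The coefficient of $t^{n-1}$ in $\operatorname{tr}(uv)$ is a perfect $k$-bilinear pairing between matrices over $R$ of transposed shapes. It makes
$$\mathfrak p_d=\operatorname{Mat}_d(R)/R\cdot1\qquad\text{and}\qquad\mathfrak s_d=\{u\in\operatorname{Mat}_d(R):\operatorname{tr}u=0\}$$
dual to each other.

For $\xi\in\mathfrak p_d$, let $C(\xi)\subseteq\operatorname{Mat}_d(R)$ be its centraliser, and let $\rho(\xi)=\operatorname{codim}C(\xi)$ be the rank of $[\xi,\cdot\,]$. For an $R$-submodule $U$ of matrices, $[U,U]\subseteq\mathfrak s_d$ denotes the span of its commutators. It is again an $R$-module.

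### 3.1. The commutator inequality

**Lemma 2.** *If $\xi$ is not scalar modulo $t$ and $C=C(\xi)$, then*
$$\operatorname{codim}_{\mathfrak s_d}[C,C]<2\rho(\xi).$$

*Proof.* Modulo $t$, there is a vector $v$ with $v$ and $\xi v$ linearly independent. Make them the last and first basis vectors, respectively. After this conjugation, $\xi_{1d}$ is a unit.

*Leading terms.* Grade the algebra $\operatorname{Mat}_d(R)$ by $\deg E_{ij}=2^j-2^i$, with $R$ in degree $0$. The homogeneous pieces are the diagonal matrices and the modules $RE_{ij}$ for $i\ne j$. Let $H$ be the span of the top-degree components of the elements of $C$.

Passing to top-degree components preserves the dimension of a subspace. A nonzero commutator of top-degree components is the top-degree component of the commutator. Hence $\dim H=\dim C$ and $\dim[H,H]\le\dim[C,C]$.

As $H$ is a graded $R$-module, we can write
$$H=D\oplus\bigoplus_{i\ne j}t^{a_{ij}}R\,E_{ij},\qquad 0\le a_{ij}\le n.$$
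Here $D$ consists of the diagonal parts of the lower triangular elements of $C$. If $\delta$ is the codimension of $D$ in the diagonal matrices, then
$$\rho(\xi)=\delta+\sum_{i\ne j}a_{ij}. \tag{4}$$

For $p\neq j$, define $c_{pj}\in\{0,\dots,n\}$ by $\{h_{pp}-h_{jj}:h\in D\}=t^{c_{pj}}R$. For fixed $p$, the differences $h_{pp}-h_{jj}$ are independent coordinates on the diagonal matrices. Therefore
$$\sum_{j\ne p}c_{pj}\le\delta. \tag{5}$$

*The corner.* If a lower triangular $h$ commutes with $\xi$, the $(1,d)$ entry of $[h,\xi]$ gives $(h_{11}-h_{dd})\xi_{1d}=0$. So $c_{1d}=n$.

Next, $E_{d1}$ has the lowest degree, so $H\cap RE_{d1}=C\cap RE_{d1}$. The $(d,d)$ entry of $[bE_{d1},\xi]$ is $b\,\xi_{1d}$, so this intersection is zero. Thus $a_{d1}=n$, and
$$a_{d1}+c_{1d}=2n. \tag{6}$$

*Averaging.* Fix $p\in\{1,\dots,d\}$. The matrices $[E_{ip},E_{pj}]$, $E_{pj}$ and $E_{jp}$, for $i,j\ne p$ (with $i=j$ allowed), form an $R$-basis of $\mathfrak s_d$. The module $[H,H]$ contains their multiples
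$$t^{a_{ip}+a_{pj}}[E_{ip},E_{pj}],\qquad t^{a_{pj}+c_{pj}}E_{pj},\qquad t^{a_{jp}+c_{pj}}E_{jp}.$$
The last two families arise from commutators with $D$. Adding up the exponents and using (5), we get
$$\operatorname{codim}_{\mathfrak s_d}[H,H]\le d\sum_{j\ne p}(a_{pj}+a_{jp})+2\delta. \tag{7}$$

For $p=1$ this inequality is strict. Indeed, by (6) we counted $2n$ for the basis element $E_{d1}$, whereas $RE_{d1}$ has dimension $n$. By (4), the average over $p$ of the right side of (7) is $2\rho(\xi)$. ∎

### 3.2. Matrices with a centraliser of given size

**Lemma 3.** *For every $r>0$, the set $\{\xi\in\mathfrak p_d:\rho(\xi)=r\}$ has dimension less than $2r$.*

*Proof.* For $0\le v<n$, multiplication by $t^v$ identifies $\mathfrak p_d/t^{n-v}\mathfrak p_d$ with $t^v\mathfrak p_d$. This identification preserves $\rho$, computed on the source over $k[t]/(t^{n-v})$. Since $n$ is arbitrary, it suffices to bound the dimension of
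$$Z=\{\xi\in\mathfrak p_d\setminus t\mathfrak p_d:\rho(\xi)=r\}.$$

Give this locally closed set its reduced structure. The centralisers form a vector bundle over $Z$, being the kernels of a map of constant rank.

Let $\xi\in Z$, $\eta\in T_\xi Z$ and $h,h'\in C=C(\xi)$. Extend $h$ to a local section of the bundle, and differentiate the equation $[\xi,h]=0$ along $\eta$. This gives $[\eta,h]=-[\xi,h_1]$ for some matrix $h_1$. Hence
$$\operatorname{tr}(\eta[h,h'])=\operatorname{tr}([\eta,h]h')=-\operatorname{tr}([\xi,h_1]h')=\operatorname{tr}(h_1[\xi,h'])=0.$$
So $T_\xi Z$ annihilates $[C,C]$. By Lemma 2, $\dim T_\xi Z<2r$ for every $\xi\in Z$. ∎

### 3.3. From one vertex to the quiver

Assume the hypotheses of Theorem B, and put
$$V=\prod_{a:i\to j}\operatorname{Mat}_{d_j\times d_i}(R),\qquad \mathfrak g=\Big(\prod_i\operatorname{Mat}_{d_i}(R)\Big)\Big/R\cdot1 .$$

**Lemma 4.** *The set $W=\{(\xi,x)\in\mathfrak g\times V:\xi\ne0,\ \xi\cdot x=0\}$ has dimension less than $\dim V$.*

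*Proof.* For $\xi\in\mathfrak g$, put $\rho_i=\rho(\xi_i)$. For an arrow $a:i\to j$, let $r_a$ be the rank of $x_a\mapsto\xi_jx_a-x_a\xi_i$, and put
$$\lambda_a=(\xi_j)_{11}-(\xi_i)_{11},\qquad \ell_a=\dim R\lambda_a .$$
The image of $x_a=E_{11}$ has $(1,1)$ entry $\lambda_a$, so $\ell_a\le r_a$. A loop at $i$ has $r_a=\rho_i$, and $\rho_i=0$ if $d_i=1$.

Partition $\mathfrak g\setminus\{0\}$ into finitely many locally closed sets $S$ on which all $\rho_i$, $r_a$ and $\ell_a$ are constant. The part of $W$ above $S$ has dimension $\dim S+\dim V-\sum_ar_a$. So we must show $\dim S<\sum_ar_a$.

Let $T$ be any spanning tree of $Q$. The images of the $\xi_i$ in $\mathfrak p_{d_i}$, together with the $\lambda_a$ for $a\in T$, determine $\xi\in\mathfrak g$. On $S$, the element $\lambda_a$ lies in $t^{n-\ell_a}R$, which has dimension $\ell_a$. Lemma 3 and hypothesis 1 therefore give
$$\dim S\ \le\ \sum_i2\rho_i+\sum_{a\in T}\ell_a\ \le\ \sum_ar_a. \tag{8}$$
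If some $\rho_i>0$, the first inequality is strict.

Otherwise all the $\xi_i$ are scalars, so $r_a=d_id_j\ell_a$ for each $a:i\to j$. These scalars are not all equal, because $\xi\neq0$. As $Q$ is connected, some non-loop arrow $b:i\to j$ has $\ell_b>0$. If $d_id_j>1$, then $r_b>\ell_b$. If $d_id_j=1$, then $b$ is not a bridge, by hypothesis 2, and we choose $T$ to avoid $b$. In both cases the second inequality in (8) is strict. ∎

### 3.4. Conclusion

Let $J$ be the $(n-1)$-th jet scheme of $X$, that is, the $k$-scheme of solutions of (2) over $R$. For $n=1$ it is $X$ itself.

Pairing the left sides of (2) with $\xi$ gives the coefficient of $t^{n-1}$ in $\sum_a\operatorname{tr}\big(y_a(\xi\cdot x)_a\big)$. So $J$ is the zero fibre of the moment map $V\times V^*\to\mathfrak g^*$. It is cut out by $\dim\mathfrak g$ equations, so each irreducible component has dimension at least
$$N=2\dim V-\dim\mathfrak g.$$

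Let $V_s=\{x\in V:\dim\mathfrak g_x=s\}$. For $s>0$, the part of $W$ above $V_s$ has dimension $\dim V_s+s$. By Lemma 4, this is less than $\dim V$. By (1), the part of $J$ above $V_s$ then has dimension
$$\dim V_s+\dim V-\dim\mathfrak g+s<N.$$

Consequently the part of $J$ above the open set $V_0$ is dense in $J$. There the equations are linear in $y$ and independent. So this part is, as a scheme, a vector bundle over $V_0$. It is nonempty because $J$ is, and hence it is smooth and irreducible of dimension $N$.

Thus $J$ is an irreducible, generically reduced complete intersection. A complete intersection has no embedded components, so $J$ is reduced.

This holds for every $n\ge1$. In characteristic zero, Mustață's theorem shows that $X$ has rational singularities. ∎
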